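# Topological Dirac variables and the stability of matter in Abelian $U(1)$ theory.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the Abelian $U(1)$ theory in Dirac variables for any number of moving nonrelativistic dyons, coupled to the quantized radiation field with an ultraviolet cutoff, and decide when the reduced Hamiltonian is stable. The energy of $N$ dyons is bounded below by $-CN$ if and only if no two bosonic species have antiparallel charge vectors. The bound holds at all couplings allowed by Dirac's condition, uniformly in the cutoff. In the remaining case the energy is of order $-N^{7/5}$. In the topologically trivial sector $n=0$, which is QED, stable neutral matter needs fermions. For $n\ne0$ it does not, because charge quantization yields an exclusion principle of its own.

PACS: 11.15.-q, 12.20.-m, 14.80.Hv.
Keywords: Abelian theory, Dirac variables, dyons, stability of matter.

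**Contents.** 1. Introduction. 2. The constraint-shell theory and its trivial sector. 3. Extending stability from QED to the sectors $n\neq0$. 4. Discussion.

## 1. Introduction.

Dirac's quantization of a gauge theory solves the Gauss law first and then quantizes the gauge invariant variables that remain [2]. In QED these *Dirac variables* are the transverse potential and the dressed matter fields.

Lantsman [1] proposed extending this scheme to the monopole sectors of the $U(1)$ theory, with QED as the sector $n=0$. He treats stationary monopole potentials and arrives at a formal Hamiltonian. Moving electric and magnetic charges were described by Schwinger [3] and Zwanziger [4], and later by functional integrals (see [6]). Their wave functions are sections of a line bundle [5, 7]. These works do not show that the many-particle energy is bounded below in proportion to the particle number, which is needed if the theory is to describe bulk matter. Perturbation theory cannot decide this, since Dirac's condition forces strong coupling.

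For $n=0$ the answer is known. Matter is stable if the charges of one sign are fermions [8, 9, 10], also with a quantized field [11]. Oppositely charged bosons collapse, with energy of order $-N^{7/5}$ [12, 13, 14]. Reuvers, Solovej and Stuart [15] recently found the same alternative for colour charges in classical non-Abelian fields. In all these stability theorems the Pauli principle is essential. To our knowledge the question has not been settled for dynamical monopoles.

We settle it here. Fix finitely many species $s$, each bosonic or fermionic, with masses $m_s>0$ and charges $q_s=(e_s,g_s)\ne0$. Internal states count as separate species. In Heaviside–Lorentz units with $\hbar=c=1$, the quantization condition is

$$e_sg_t-g_se_t=2\pi n_{st},\qquad n_{st}\in\mathbb Z. \tag{1.1}$$

Let $q_\pm$ be the largest and smallest $|q_s|$, and $m_\pm$ the largest and smallest mass. Let $n_*$ be the smallest nonzero $|n_{st}|$, or $1$ if there is none.

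The reduced Hamiltonian $H$ is defined in (2.5). It depends on a cutoff length $a\in(0,\infty]$, where $a=\infty$ means that the radiation field is omitted. Let $\mathcal E(N,a)$ be the bottom of its spectrum, minimized over all compositions with $N$ particles. The deciding condition is:

**(A)** There are no two *bosonic* species with $q_s=-\lambda q_t$ and $\lambda>0$.

**Theorem 1.**

(a) *If (A) holds, then $\mathcal E(N,a)\ge-CN$ for all $N$ and all $a\in(0,\infty]$. The constant depends only on the species and on the shape of the cutoff.*

(b) *If (A) holds, then for every $a$ and $E_0$ there are $R,c>0$ such that every normalized $N$-particle state with $\langle H\rangle\le E_0N$ satisfies*

$$\Big\langle\operatorname{vol}\bigcup_jB(x_j,R)\Big\rangle\ge cN .$$

(c) *If (A) fails, then for every $a$ there are $C,c>0$ with $-CN^{7/5}\le\mathcal E(N,a)\le-cN^{7/5}$ for large $N$.*

For bosons we also find how the topological number limits the binding energy.

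**Theorem 2.** *If all species are bosons and (A) holds, then*

$$\mathcal E(N,a)\ge-C\,q_+^2\Big(\frac1a+\frac{m_+q_+^4}{q_-^2\,n_*}\Big)N ,$$

*where $C$ depends only on the shape of the cutoff. The order of the second term is optimal. For two bosonic species of mass $m$, whose charges have length $q$ and make the angle $2\pi/3$, the ratio of $-\mathcal E(N,\infty)$ to $Nmq^4/n_*$ lies between two absolute positive constants for all $N\ge2$.*

Three ingredients give these results.

1. The commutator of the velocities of two different dyons is a numerical function of their separation. Neither the other particles nor the state of the field enter it.
2. Consequently every pair with $n_{ij}\ne0$ in a small ball of radius $r$ costs kinetic energy of order $|n_{ij}|/r^2$, whatever the statistics.
3. Among bosons satisfying (A), the Coulomb attraction in a ball is bounded by the number of disjoint pairs of this kind.

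Local exclusion bounds go back to Dyson and Lenard [8]. The closest precedent for the second step is the exclusion principle for planar anyons [16]. Commutator lower bounds are standard for magnetic fields [19], and Lieb and Loss used them for the self-energy [18]. The third step uses the decomposition of Fefferman and de la Llave [17].

Section 2 constructs the theory and treats the effects already present in QED. Section 3 proves the exclusion principle and the stability bounds.

## 2. The constraint-shell theory and its trivial sector.

### 2.1. Constructing Dirac variables for moving dyons.

Put $\mathcal G(y)=y/(4\pi|y|^3)$. For particles at $x_1,\dots,x_N$, the two Gauss laws are solved by

$$\mathbf E=-\operatorname{curl}\tilde{\mathbf A}+\sum_je_j\mathcal G(\cdot-x_j),\qquad \mathbf B=\operatorname{curl}\mathbf A+\sum_jg_j\mathcal G(\cdot-x_j). \tag{2.1}$$

The velocity of particle $i$ couples to $e_i\mathbf B-g_i\mathbf E$. This field has flux $2\pi n_{ij}$ around $x_j$. A single-valued gauge multiplier cannot change a flux, so we place the topology in a bundle, as in [5, 7], rather than in multipliers as in [1].

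Let $L$ be the Hopf line bundle over $\mathbb R^3\setminus\{0\}$, with local potentials $\mathbf w$ satisfying $\operatorname{curl}\mathbf w=2\pi\mathcal G$. On $\Omega_N=\{x\in\mathbb R^{3N}:x_i\ne x_j\}$ define

$$\mathcal L=\bigotimes_{i<j}L_{x_i-x_j}^{\otimes n_{ij}},\qquad D_i=-i\nabla_i-\sum_{j>i}n_{ij}\mathbf w(x_i-x_j)+\sum_{j<i}n_{ji}\mathbf w(x_j-x_i). \tag{2.2}$$

We list the particles species by species. A permutation within a species then only permutes the factors of $\mathcal L$, which defines Bose and Fermi symmetry.

The remaining potentials are global, so Dirac's dressing applies to them. With $\lambda=\Delta^{-1}\operatorname{div}\mathbf A$ and $\tilde\lambda=\Delta^{-1}\operatorname{div}\tilde{\mathbf A}$, set

$$\mathbf A^D=\mathbf A-\nabla\lambda,\qquad \tilde{\mathbf A}^D=\tilde{\mathbf A}-\nabla\tilde\lambda,\qquad \psi^D=e^{-i\sum_j(e_j\lambda+g_j\tilde\lambda)(x_j)}\psi . \tag{2.3}$$

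The new potentials are transverse. A gauge transformation decaying at infinity shifts $\lambda$ and $\tilde\lambda$ by its parameters, so (2.3) is gauge invariant in every sector. From now on $\psi$ means $\psi^D$.

Quantize the transverse field on the photon Fock space, with annihilation operators $b_\lambda(k)$ of helicity $\lambda=\pm1$. The polarization vectors satisfy

$$\xi_\lambda^\alpha\,\bar\xi_\lambda^\beta=\tfrac12\big(\delta_{\alpha\beta}-\hat k_\alpha\hat k_\beta-i\lambda\varepsilon_{\alpha\beta\gamma}\hat k_\gamma\big).$$

Fix a smooth radial $\varphi\ge0$, supported in $|y|\le1/2$, with $\int\varphi=1$. Write $\hat\varphi(k)=\int\varphi(y)e^{-iky}dy$. The potential $e_j\mathbf A^D+g_j\tilde{\mathbf A}^D$, smeared over the length $a$, is

$$W_j(x)=\sum_\lambda\int\frac{\hat\varphi(ak)\,dk}{\sqrt{16\pi^3|k|}}\Big[(e_j-i\lambda g_j)\,\xi_\lambda(k)e^{ikx}b_\lambda(k)+\text{h.c.}\Big]. \tag{2.4}$$

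Insert (2.1) into the field energy and drop the constant self-energies and the vacuum energy. This leads to the Hamiltonian that defines our model:

$$H=\sum_j\frac{\pi_j^2}{2m_j}+V+H_f,\qquad \pi_j=D_j-W_j(x_j), \tag{2.5}$$

$$V=\sum_{i<j}\frac{q_i\cdot q_j}{4\pi|x_i-x_j|},\qquad H_f=\sum_\lambda\int|k|\,b_\lambda^*(k)b_\lambda(k)\,dk .$$

It is the nonrelativistic form of the radiation-gauge theory of [3, 4]. As in the Pauli–Fierz model, only the transverse field is cut off. For $a=\infty$ we omit $W_j$ and $H_f$. If all $n_{ij}$ vanish, the charges are collinear and a duality rotation turns (2.5) into ordinary nonrelativistic QED.

Let $\mathcal D$ consist of the finite sums of products of a smooth compactly supported section of $\mathcal L$ with a finite-photon vector in the domain of $H_f$, subject to the prescribed permutation symmetry. We write $|\psi|(x)$ for the pointwise Fock norm. Since $W_j$ is symmetric, $|\psi|\nabla_j|\psi|=\operatorname{Re}\langle\psi,i\pi_j\psi\rangle$. This gives the diamagnetic inequality

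$$\big|\nabla_j|\psi|\big|\le|\pi_j\psi| . \tag{2.6}$$

By (2.6) and Hardy's inequality, $H$ is bounded below on $\mathcal D$ for each $N$ and all couplings. We take its self-adjoint Friedrichs extension. It suffices to prove our bounds for normalized $\psi\in\mathcal D$. We put

$$\mathcal K=\sum_j\|\pi_j\psi\|^2 .$$

Unless stated otherwise, constants depend only on the species and on $\varphi$.

**Proposition 1.** *Let $\theta(r)=\int_{|y|>r}\varphi*\varphi$. For $i\ne j$ and $y=x_i-x_j$,*

$$[\pi_i^\alpha,\pi_j^\beta]=-i\,n_{ij}\,\theta(|y|/a)\,\frac{\varepsilon_{\alpha\beta\gamma}y_\gamma}{2|y|^3}. \tag{2.7}$$

*Proof.* Only the pair $(i,j)$ in (2.2) contributes to the mixed curvature. For $i<j$,

$$[D_i^\alpha,D_j^\beta]=-in_{ij}(\partial_\alpha\mathbf w_\beta-\partial_\beta\mathbf w_\alpha)(y)=-2\pi i\,n_{ij}\,\varepsilon_{\alpha\beta\gamma}\mathcal G_\gamma(y).$$

The case $i>j$ follows by antisymmetry. Next,

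$$\sum_\lambda(e_i-i\lambda g_i)(e_j+i\lambda g_j)\,\xi^\alpha_\lambda\bar\xi^\beta_\lambda=q_i\cdot q_j\,(\delta_{\alpha\beta}-\hat k_\alpha\hat k_\beta)+2\pi n_{ij}\,\varepsilon_{\alpha\beta\gamma}\hat k_\gamma .$$

In the commutator of two fields this real expression is multiplied by $2i\sin(k\cdot y)$, so the even term integrates to zero. Hence

$$\begin{aligned}[W_i^\alpha(x_i),W_j^\beta(x_j)]&=2\pi i\,n_{ij}\,\varepsilon_{\alpha\beta\gamma}\int\frac{dk}{(2\pi)^3}\,\hat\varphi(ak)^2\,\frac{k_\gamma\sin(k\cdot y)}{|k|^2}\\&=2\pi i\,n_{ij}\big(1-\theta(|y|/a)\big)\varepsilon_{\alpha\beta\gamma}\mathcal G_\gamma(y).\end{aligned} \tag{2.8}$$

The last step is Newton's theorem. Since $D_i$ commutes with $W_j(x_j)$ for $i\ne j$, adding the two commutators gives (2.7). ∎

For $|y|\ge a$ the photons cancel the monopole curvature exactly, as locality requires. At shorter distances they do not.

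Define $u$ by

$$\int\hat\varphi(k)^2\,\hat k\,\sin(k\cdot y)\,dk=u(|y|)\,y .$$

It is continuous, and $u(0)=\frac13\int|k|\hat\varphi^2>0$. We fix $\kappa>0$, depending only on $\varphi$, such that

$$\theta\ge\tfrac12\ \text{ on }[0,2\kappa],\qquad u>0\ \text{ on }[0,\kappa]. \tag{2.9}$$

### 2.2. The Pauli principle and the collapse of bosons.

We use two published results.

**(LT)** [9], [10, Ch. 4]. There is an absolute constant $L_0$ such that, for real $\mathcal A\in L^2_{\rm loc}(\mathbb R^3;\mathbb R^3)$, $U\ge0$ and antisymmetric $f$,

$$\sum_j\int\Big(|(-i\nabla_j-\mathcal A(x_j))f|^2-U(x_j)|f|^2\Big)\ge-L_0\|f\|^2\int U^{5/2}.$$

**(D)** [12, 13, 14]. Let $\mathcal E_D(N)$ be the bottom of the spectrum of $-\frac12\sum_j\Delta_j+\sum_{i<j}\sigma_i\sigma_j/|x_i-x_j|$ on $L^2(\mathbb R^{3N})$, minimized over $\sigma_j=\pm1$. Then $N^{-7/5}\mathcal E_D(N)$ tends to a finite negative limit.

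The next lemma adapts a standard argument, with the random splitting used in [20, 15]. Let $\delta_j$ be the distance from $x_j$ to the nearest other particle of any species.

**Lemma 1.** *For every $\epsilon>0$, $\ \sum_{j\ \mathrm{fermion}}\langle\delta_j^{-1}\rangle\le\epsilon\mathcal K+CN/\epsilon$.*

*Proof.* Let $I$ be a set of particles of one fermionic species, and fix the positions of all the others. Since $n_{ss}=0$, the particles in $I$ see a common one-particle bundle. By (2.8) the fields $W_j$, $j\in I$, all commute. In the Schrödinger representation they are multiplication by one real Gaussian vector field, almost surely in $L^2_{\rm loc}$. Fix a realization.

Trivialize the one-particle bundle outside finitely many half-lines. Lines have zero capacity. So there are cutoffs $0\le\eta_l\le1$, vanishing near these half-lines, with $\eta_l\to1$ almost everywhere and $\nabla\eta_l\to0$ in $L^2_{\rm loc}$. Apply (LT) to $\psi\prod_{j\in I}\eta_l(x_j)$, replacing the monopole potential by zero off the support of $\eta_l$. Since $\psi$ is bounded and compactly supported, we may let $l\to\infty$. Thus (LT) holds with the operators $\pi_j$, $j\in I$.

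Let $d(x)$ be the distance to the nearest particle outside $I$, and take $U=\epsilon^{-1}(d^{-1}-\epsilon^{-1})_+$. Then $\int U^{5/2}\le8\pi N\epsilon^{-2}$. Integrating over the fixed variables gives

$$\sum_{j\in I}\langle d(x_j)^{-1}\rangle\le\epsilon\sum_{j\in I}\|\pi_j\psi\|^2+(8\pi L_0+1)N/\epsilon .$$

Now put each particle of the species into $I$ independently with probability $1/2$. With probability at least $1/4$, particle $j$ is in $I$ and its nearest neighbour is not. Average, sum over the fermionic species, and rescale $\epsilon$. ∎

Let $H^0=-\sum_j\Delta_j/2m_j+V$. This is (2.5) with the bundle and the radiation field deleted. The following argument uses concavity in the charges, as in [21].

**Lemma 2.** *Suppose that $0$ lies in the convex hull of the charges of a set of bosonic species. Then for large $N$ some $N$-particle composition of these species has $\inf\operatorname{spec}H^0\le-cN^{7/5}$.*

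*Proof.* Write $0=\sum_s\lambda_sq_s$ as a convex combination with $\lambda_1>0$. Both $p=\lambda_1q_1$ and $-p=\sum_{s\ne1}\lambda_sq_s$ lie in the hull, because the hull contains $0$.

Take signs $\sigma_j$ realizing $\mathcal E_D(N)$. Give the particles independent random species such that $q_j$ has mean $\sigma_jp$. The mean of $H^0$ is then at most

$$-\sum_j\frac{\Delta_j}{2m_-}+\frac{|p|^2}{4\pi}\sum_{i<j}\frac{\sigma_i\sigma_j}{|x_i-x_j|}.$$

By scaling, the bottom of this operator is $m_-(|p|^2/4\pi)^2\mathcal E_D(N)$. Some realization therefore has energy at most this value. Bose symmetry does not raise the bottom of the spectrum of $H^0$, so (D) finishes the proof. ∎

**Proof of Theorem 1(c).** Use only two antiparallel bosonic species. All $n_{ij}$ vanish, so $\mathcal L$ is trivial. In a state $f\otimes|0\rangle$ we have $\langle H\rangle\le\langle f,H^0f\rangle+CN/a^2$. The functions $C_c^\infty(\Omega_N)$ are dense in $H^1(\mathbb R^{3N})$, so Lemma 2 gives the upper bound.

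For the lower bound, (2.6) gives $\langle H\rangle\ge\langle|\psi|,H^0|\psi|\rangle$. Replace all masses by $m_+$. Split $V$ into its electric and magnetic parts, and give each half of the kinetic energy. The ground state energy of each part is separately concave in its scalar charges, which lie in $[-q_+,q_+]$. It is therefore smallest when they all equal $\pm q_+$, and (D) applies. ∎

## 3. Extending stability from QED to the sectors $n\ne0$.

For a ball $B$ and a configuration, define:

- $N_B$, the number of particles in $B$;
- $O_B$, equal to $1$ if $N_B\ge1$ and to $0$ otherwise;
- $\nu_B$, the largest number of disjoint pairs $\{i,j\}$ in $B$ with $n_{ij}\ne0$;
- $F_B$, the number of fermions in $B$ if $N_B\ge2$, and $0$ otherwise.

For any such function $f_B$, its average over balls of radius $r$ is

$$[f]_r=\frac{3}{4\pi r^3}\int dz\,\big\langle f_{B(z,r)}\big\rangle .$$

In particular $[N_B]_r=N$. We also put $\mathcal K_B=\sum_j\|1_B(x_j)\pi_j\psi\|^2$, whose average over balls is $\mathcal K$.

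### 3.1. The topological exclusion principle.

**Proposition 2.** *There is an absolute constant $C$ such that, for $r\le\kappa a$ and any statistics,*

$$[\nu]_r\le C\,r^2\mathcal K/n_* . \tag{3.1}$$

*Proof.* We first treat one pair, with $n=|n_{ij}|\ge1$. Let $B=B(z,r)$, fix the positions of all other particles, and set

$$Z=\int_{B\times B}|\psi|^2,\qquad K=\int_{B\times B}\big(|\pi_i\psi|^2+|\pi_j\psi|^2\big).$$

We claim that

$$Z\le Cr^2K/n . \tag{3.2}$$

Put $t=r/(4\sqrt n)$ and $B'=B(z,r-t)$, and let $Z'$ be the integral of $|\psi|^2$ over $B'\times B'$. On $B$ let $\chi(x)=\min\{1,(r-|x-z|)/t\}$. With $y=x_i-x_j$, define

$$Y_{\alpha\beta}=\chi(x_i)\chi(x_j)\,\varepsilon_{\alpha\beta\gamma}y_\gamma .$$

By (2.7),

$$Y_{\alpha\beta}[\pi_i^\alpha,\pi_j^\beta]=-i\,n_{ij}\,\chi(x_i)\chi(x_j)\,\frac{\theta(|y|/a)}{|y|}.$$

Apart from the constant factor $-in_{ij}$, this is nonnegative. Since $|y|\le2r\le2\kappa a$, its modulus is at least $n/4r$ on $B'\times B'$ by (2.9). The matrix $Y$ vanishes on the boundary of $B\times B$, so integration by parts gives

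$$\frac{n}{4r}Z'\le\Big|\int_{B\times B}\Big(\langle\pi_i^\alpha(Y_{\alpha\beta}\psi),\pi_j^\beta\psi\rangle-\langle\pi_j^\beta(Y_{\alpha\beta}\psi),\pi_i^\alpha\psi\rangle\Big)\Big| .$$

The operator norm of $Y$ is at most $2r$. In the vectors $\partial_i^\alpha Y_{\alpha\beta}$ and $\partial_j^\beta Y_{\alpha\beta}$ only $\chi$ is differentiated, by the antisymmetry of $\varepsilon$, so their lengths are at most $2r/t$. Therefore

$$\frac n{4r}Z'\le2rK+\frac{3r}{t}\sqrt{ZK}. \tag{3.3}$$

It remains to control the boundary layer. For a real Lipschitz function $f$, in polar coordinates about $z$ and for $r-t\le\rho\le r$,

$$f(\rho,\omega)^2\le2f(\rho-t,\omega)^2+2t\int_{r-2t}^r|\partial_{\rho'}f(\rho',\omega)|^2d\rho' .$$

The volume weight $\rho^2$ varies by a factor at most $4$ on $[r-2t,r]$. Integrating gives

$$\int_Bf^2\le9\int_{B'}f^2+8t^2\int_B|\nabla f|^2 .$$

Apply this to $|\psi|$ in $x_i$ and then in $x_j$. By (2.6),

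$$Z\le81Z'+72t^2K . \tag{3.4}$$

With $S=r^2K/n$, (3.3) and (3.4) give $Z\le653\,S+3888\sqrt{ZS}$. This proves (3.2).

Now partition the configuration space according to the set $I$ of particles lying in $B$. On each piece choose $\nu_B$ disjoint pairs in $I$ with $n_{ij}\ne0$. This choice depends only on $I$. Apply (3.2) to each pair and integrate over the remaining variables. No particle is used twice, so $\langle\nu_B\rangle\le Cr^2\mathcal K_B/n_*$. Averaging over $z$ gives (3.1). ∎

### 3.2. The energy of an occupied ball.

Proposition 2 acts only below the cutoff length. To get a bound uniform in $a$ we also need a local form of the self-energy estimate of [18].

**Lemma 3.** *For $a<\infty$,*

$$[O]_{\kappa a}\le C\Big(a^2\mathcal K+a^{3/2}\sqrt{\mathcal K\langle H_f\rangle}\Big). \tag{3.5}$$

*Proof.* A dilation takes $(\pi_j,H_f)$ at cutoff $a$ to $(\pi_j/a,H_f/a)$ at cutoff $1$. So let $a=1$ and $B=B(z,\kappa)$. Fix a unit vector $v$ and put

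$$b_z=\int h(k)e^{ikz}b_+(k)\,dk,\qquad h(k)=|k|^{1/2}\hat\varphi(k)\,v\cdot\xi_+(k).$$

Since $|h|^2\le|k|$, Plancherel's theorem gives

$$\int\|b_z\psi\|^2dz\le(2\pi)^3\langle H_f\rangle . \tag{3.6}$$

From (2.4), $[b_z,W_j(x)]=(e_j+ig_j)\Gamma(x-z)$, where

$$\Gamma(y)=c_0\int\hat\varphi(k)^2\,(v\cdot\xi_+)\,\bar\xi_+\,e^{-iky}\,dk,\qquad c_0=(16\pi^3)^{-1/2}.$$

The antisymmetric part of $\xi_+^\alpha\bar\xi_+^\beta$ contributes $\frac12c_0\,u(|y|)\,v\times y$. By rotational covariance, the symmetric part contributes a linear combination of $v$ and $y$.

Choose a smooth radial $\zeta\ge0$, not identically zero, with compact support in $|y|<\kappa$. The field $X(y)=\zeta(y)\,v\times y$ is divergence free, and by (2.9)

$$\omega(y):=X(y)\cdot\Gamma(y)=\tfrac12c_0\,\zeta(y)\,u(|y|)\,|v\times y|^2$$

is nonnegative and not identically zero.

Fix all positions except $x_j$. The operator $P=X(x_j-z)\cdot\pi_j$ is symmetric under integration over $x_j\in B$, and $[b_z,P]=-(e_j+ig_j)\,\omega(x_j-z)$. Since $|b_z^*\psi|\le|b_z\psi|+\|h\|_2|\psi|$, we obtain

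$$\begin{aligned}q_-\int_B\omega|\psi|^2&\le\Big|\int_B\big(\langle b_z^*\psi,P\psi\rangle-\langle P\psi,b_z\psi\rangle\big)\Big|\\&\le C\int_B|\pi_j\psi|\,\big(|\psi|+|b_z\psi|\big).\end{aligned}$$

Poincaré's inequality implies $\int_Bf^2\le C\int_B(\omega f^2+|\nabla f|^2)$. Take $f=|\psi|$, use (2.6), and absorb the term $|\pi_j\psi||\psi|$ by Young's inequality. This gives

$$\int_B|\psi|^2\le C\int_B\big(|\pi_j\psi|^2+|\pi_j\psi||b_z\psi|\big).$$

Partition the configuration space as before, and use this bound for one particle of each nonempty $I$. The result is

$$\langle O_B\rangle\le C\big(\mathcal K_B+\mathcal K_B^{1/2}\|b_z\psi\|\big).$$

Integrate over $z$, using the Cauchy–Schwarz inequality and (3.6). ∎

### 3.3. The Coulomb energy.

Two balls of radius $r$ whose centres are at distance $d<2r$ overlap in the volume $\frac{4\pi}3r^3-\pi dr^2+\frac\pi{12}d^3$. Integration in $r$ yields the identity of [17],

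$$\frac1{|x-x'|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int dz\,1_{B(z,r)}(x)\,1_{B(z,r)}(x').$$

Consequently

$$6\pi\langle V\rangle=\int_0^\infty[U]_r\,\frac{dr}{r^2},\qquad U_B=\Big|\sum_{x_j\in B}q_j\Big|^2-\sum_{x_j\in B}|q_j|^2 . \tag{3.7}$$

Clearly $U_B\ge-q_+^2N_B$. Condition (A) gives much more. Put $M_B=2\nu_B+F_B$ and $\gamma=q_+^4/q_-^2$.

**Lemma 4.** *Under (A),*

$$U_B\ge-3\gamma M_B, \tag{3.8}$$

$$U_B\ge2q_+^2N_B-C(M_B+O_B). \tag{3.9}$$

*Proof.* Let $Q_B$ be the total charge vector in $B$. If $N_B\ge2$, remove $\nu_B$ disjoint pairs with $n_{ij}\ne0$, and then all remaining fermions. This removes at most $M_B$ particles.

By maximality, the bosons that are left have $n_{ij}=0$ with each other. Their charges are thus collinear, and by (A) they point in one direction. Hence

$$|Q_B|\ge q_-N_B-2q_+M_B .$$

This is also true when $N_B\le1$. For every $\mu\ge0$ we have $|Q_B|^2\ge2\mu|Q_B|-\mu^2O_B$, so

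$$U_B\ge(2\mu q_--q_+^2)N_B-4\mu q_+M_B-\mu^2O_B .$$

The choice $\mu=3q_+^2/(2q_-)$ gives (3.9).

If $M_B\ge1$, the choice $\mu=q_+^2/(2q_-)$ gives (3.8), because $O_B\le M_B$. If $M_B=0$, then either $N_B\le1$ or all charges in $B$ point in one direction, and $U_B\ge0$. ∎

### 3.4. Stability of the reduced Hamiltonian.

**Proof of Theorem 1(a) and (b).** A fermion $j$ contributes to $F_{B(z,r)}$ only if $r\ge\delta_j/2$. Therefore

$$\int_0^\infty[F]_r\,\frac{dr}{r^2}\le2\sum_{j\ \mathrm{fermion}}\langle\delta_j^{-1}\rangle .$$

For finite $R\le\kappa a$, Proposition 2 and Lemma 1 now give

$$\int_0^R[M]_r\,\frac{dr}{r^2}\le C(R+\epsilon)\mathcal K+CN/\epsilon .$$

In (3.7), use (3.8) for $r<R/2$, (3.9) for $R/2\le r\le R$, and $U_B\ge-q_+^2N_B$ for $r>R$. The positive term of (3.9) contributes $2q_+^2N/R$, while the last range costs at most $q_+^2N/R$. Also $[O]_r\le8[O]_R$ for $R/2\le r\le R$. Thus

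$$6\pi\langle V\rangle\ge\frac{q_+^2N}R-\frac CR[O]_R-C(R+\epsilon)\mathcal K-\frac{CN}\epsilon .$$

The kinetic energy is at least $\mathcal K/2m_+$. Fix $\epsilon=R_0$ small enough, independently of $a$ and $N$. Then for all $R\le\min\{R_0,\kappa a\}$,

$$\langle H\rangle\ge\frac{\mathcal K}{4m_+}+\langle H_f\rangle-C_1N+\frac{c_1N-C_2[O]_R}{R}. \tag{3.10}$$

For (a), first let $a\le R_0/\kappa$ and take $R=\kappa a$. Lemma 3 gives

$$\frac{C_2[O]_R}R\le C\,a\,\mathcal K+C\,a^{1/2}\big(\mathcal K+\langle H_f\rangle\big).$$

There is an $a_0\in(0,R_0/\kappa]$ such that, for $a\le a_0$, this is absorbed by the first two terms of (3.10). Then $\langle H\rangle\ge-C_1N$.

For $a>a_0$, including $a=\infty$, take $R=\kappa a_0$ and use $[O]_R\le N$. This gives $\langle H\rangle\ge-(C_1+C_2/\kappa a_0)N$, and proves (a).

For (b), choose an admissible $R$ with $c_1/2R\ge E_0+C_1$. Then (3.10) forces $[O]_R\ge c_1N/2C_2$. Finally, $\frac{4\pi}3R^3[O]_R$ is exactly the expected volume of $\bigcup_jB(x_j,R)$. ∎

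**Proof of Theorem 2.** Here $F_B=0$. Use (3.8) and (3.1) for $r\le R$, and $U_B\ge-q_+^2N_B$ for $r>R$. For $R\le\kappa a$ this gives

$$\langle H\rangle\ge\Big(\frac1{2m_+}-\frac{C\gamma R}{n_*}\Big)\mathcal K-\frac{q_+^2N}{6\pi R},$$

with $C$ absolute. The choice $R=\min\{\kappa a,\ n_*/(2C\gamma m_+)\}$ proves the lower bound. For $a=\infty$ its constant is absolute.

For optimality, take one particle of each of the two species. They attract with the potential $-\alpha/|y|$, where $\alpha=q^2/8\pi$. The lowest monopole harmonic has angular eigenvalue $n_*/2$ [5]. The radial problem is therefore hydrogenic, with $\ell(\ell+1)=n_*/2$ and $\ell\ge0$ (compare [4]). Since $(\ell+1)^2\le2n_*$, its ground state energy is

$$-\frac{m\alpha^2}{4(\ell+1)^2}\le-\frac{m\alpha^2}{8n_*}.$$

Place $\lfloor N/2\rfloor$ compactly supported approximate ground states of this pair far apart. For odd $N$, add one distant particle of arbitrarily small kinetic energy.

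On the support of this state, the factors of $\mathcal L$ joining different clusters are trivial. Their potentials can be chosen to vanish as the separations grow, and the Coulomb interactions between clusters vanish too. Symmetrization does not change the energy, because the permuted terms have disjoint supports. Hence $\mathcal E(N,\infty)\le-\lfloor N/2\rfloor\,m\alpha^2/8n_*$. ∎

## 4. Discussion.

The simplest new example consists of three bosonic species with charges

$$(e,0),\qquad(0,g),\qquad(-e,-g),\qquad eg=2\pi n\ne0 .$$

Equal numbers of them form a system that is both electrically and magnetically neutral. By Theorem 1 it is stable and occupies a volume at least proportional to $N$. By Lemma 2, these same species collapse like $-N^{7/5}$ when only their Coulomb forces are kept. The stability is thus due to the topology of $\mathcal L$, and it cannot be derived from the diamagnetic inequality alone. It holds for every $n\ne0$, even or odd.

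When all $n_{st}$ vanish, (A) says that the bosonic charges all have one sign. Theorem 1 then reduces to the known criterion for QED.

The stability statements extend to spin-$\frac12$ particles with gyromagnetic factor $2\tau$, where $0\le\tau<1$. Their kinetic operator is $(1-\tau)\pi^2+\tau(\sigma\cdot\pi)^2\ge(1-\tau)\pi^2$, so Theorem 1(a) and (b) apply with larger masses.

Our results have the following limits. The particles are nonrelativistic, and their numbers are conserved. The masses are bare: the uniformity in $a$ uses the positive self-energy of Lemma 3, and we make no claim about a renormalized limit $a\to0$. The constants are not optimized. We do not treat the gyromagnetic factor $2$ or the thermodynamic limit of dyon matter.

## References

[1] L. D. Lantsman, *Topological Dirac variables in Abelian U(1) theory*, arXiv preprint (June 2014).

[2] P. A. M. Dirac, Can. J. Phys. **33** (1955) 650; Proc. R. Soc. A **133** (1931) 60.

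[3] J. Schwinger, Phys. Rev. **144** (1966) 1087.

[4] D. Zwanziger, Phys. Rev. **176** (1968) 1480 and 1489.

[5] T. T. Wu and C. N. Yang, Nucl. Phys. B **107** (1976) 365.

[6] K. Lechner and P. A. Marchetti, *Duality-invariant quantum field theories of charges and monopoles*, hep-th/9906079.

[7] R. Mouland and D. Tong, *On the Hilbert space of dyons*, arXiv:2401.01924.

[8] F. J. Dyson and A. Lenard, J. Math. Phys. **8** (1967) 423; A. Lenard and F. J. Dyson, ibid. **9** (1968) 698.

[9] E. H. Lieb and W. Thirring, Phys. Rev. Lett. **35** (1975) 687.

[10] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics*, Cambridge University Press, 2010.

[11] L. Bugliaro, J. Fröhlich and G. M. Graf, Phys. Rev. Lett. **77** (1996) 3494; C. Fefferman, J. Fröhlich and G. M. Graf, Commun. Math. Phys. **190** (1997) 309.

[12] F. J. Dyson, J. Math. Phys. **8** (1967) 1538.

[13] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116** (1988) 417.

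[14] E. H. Lieb and J. P. Solovej, math-ph/0311010; J. P. Solovej, math-ph/0406014, Theorem 1.2.

[15] R. Reuvers, J. P. Solovej and D. M. A. Stuart, *Stability of matter interacting with classical non-abelian gauge fields*, arXiv:2610.08313.

[16] D. Lundholm and J. P. Solovej, *Hardy and Lieb–Thirring inequalities for anyons*, arXiv:1108.5129; D. Lundholm and R. Seiringer, *Fermionic behavior of ideal anyons*, arXiv:1712.06218.

[17] C. Fefferman and R. de la Llave, Rev. Mat. Iberoamericana **2** (1986) 119.

[18] E. H. Lieb and M. Loss, *Self-energy of electrons in non-perturbative QED*, math-ph/9908020.

[19] J. Avron, I. Herbst and B. Simon, Duke Math. J. **45** (1978) 847.

[20] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118** (1988) 177.

[21] I. Daubechies and E. H. Lieb, Commun. Math. Phys. **90** (1983) 497.
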